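# A short proof of weighted C¹ and W^{1,∞} regularity for the Boltzmann and Vlasov–Poisson–Boltzmann equations with diffuse reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Cao proved local existence and weighted regularity for the Boltzmann equation with an external field, and for the Vlasov–Poisson–Boltzmann system, in a strictly convex domain with diffuse reflection and a field that points outward at the wall. We prove both theorems by one short argument. A Taylor inequality along a single flight replaces the velocity lemma and the geometric part of the non-local to local estimate. A contraction for the scalar wall flux replaces the stochastic cycles. Convergence and uniqueness follow from an unweighted $L^1$ estimate.

## 1. Introduction

### 1.1 Setting and result

Let $\Omega=\{\xi<0\}\subset\mathbb R^3$ be a bounded convex domain. Here $\xi\in C^3(\mathbb R^3)$, $\partial\Omega=\{\xi=0\}$, $\nabla\xi\ne0$ on $\partial\Omega$, and $\nabla^2\xi$ is positive definite on $\bar\Omega$. Put $d=-\xi$, which is comparable in $\Omega$ to the distance to $\partial\Omega$. Let $n$ be the outward normal. Let $\gamma_-,\gamma_0,\gamma_+$ be the subsets of $\partial\Omega\times\mathbb R^3$ on which $n\cdot v$ is negative, zero and positive. On phase space, $\nabla$ means $\nabla_{x,v}$.

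With $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $c_\mu=\sqrt{2\pi}$, we study

$$D_EF:=\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=Q(F,F),\qquad E=E[F]:=E_{\rm ext}+\varepsilon\nabla_x\phi_F,\tag{1}$$

$$F(t,x,v)=c_\mu\mu(v)\int F(t,x,u)\,(n\cdot u)_+\,du\quad\text{on }\gamma_-,\tag{2}$$

with $F(0)=F_0$. The case $\varepsilon=0$ is the Boltzmann equation in a given field, and $\varepsilon=\pm1$ is the Vlasov–Poisson–Boltzmann system. The potential solves

$$-\Delta\phi_F=\varrho_F-\overline{\varrho_F},\qquad \partial_n\phi_F=0,\qquad \varrho_F=\int F\,dv,$$

where the bar denotes the mean over $\Omega$. Solutions conserve mass, so this mean is the usual constant background density $\rho_0$.

The collision operator is

$$Q(F,G)=\int_{\mathbb R^3}\int_{\mathbb S^2}B(v-u,\omega)\,[F(u')G(v')-F(u)G(v)]\,d\omega\,du,$$

where $v'=v+((u-v)\cdot\omega)\omega$ and $u'=u+v-v'$. We assume

$$B(\zeta,\omega)=|\zeta|^\kappa q_0(\omega\cdot\zeta/|\zeta|),\qquad 0\le\kappa\le1,\qquad 0\le q_0(s)\le C|s|.$$

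The field $E_{\rm ext}$ is continuous on $[0,1]\times\bar\Omega$, is Lipschitz in $x$ uniformly in $t$, and satisfies the sign condition

$$E_{\rm ext}\cdot n\ge c_E>0\quad\text{on }\partial\Omega .$$

Finally, with $\langle v\rangle=\sqrt{1+|v|^2}$, set

$$\alpha(x,v)=\min\Big\{1,\ |v\cdot\nabla\xi(x)|+\langle v\rangle\sqrt{d(x)}\Big\},\qquad \mathcal D=[0,T]\times\big((\bar\Omega\times\mathbb R^3)\setminus\gamma_0\big).$$

**Theorem.** *Let $0\le\eta\le\theta'<\theta<1/4$. Suppose that $F_0=\sqrt\mu f_0$ satisfies (2) and that*

$$A_0:=\|e^{\theta|v|^2}f_0\|_\infty<\infty,\qquad A_1:=\|e^{\eta|v|^2}\alpha\nabla f_0\|_\infty<\infty .$$

*Then there are $T,\varpi>0$ and a solution $F=\sqrt\mu f$ of (1)–(2), locally Lipschitz on $\mathcal D$, with the following properties.*

*(i) For $0\le t\le T$,*

$$\|e^{\theta'|v|^2}f(t)\|_\infty+\|e^{\eta|v|^2-\varpi\langle v\rangle t}\alpha\nabla f(t)\|_\infty\le C(A_1+A_0+A_0^2).$$

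*The constant $C$ depends on $f_0$ only through $A_0$. If $\varepsilon=0$, it is independent of $f_0$, and $T,\varpi$ depend on $f_0$ only through $A_0$.*

*(ii) If $\eta>0$ and $0<\delta<1$, then $\sup_{t\le T}\|e^{-\varpi\langle v\rangle t}\nabla f(t)\|_{L^3_xL^{1+\delta}_v}<\infty$.*

*(iii) $F$ is the only weak solution that satisfies $|F|\le Ce^{-c|v|^2}$ for some $c,C>0$.*

*(iv) Suppose that $\nabla_xE_{\rm ext}$ is continuous, that $\nabla F_0$ is continuous off $\gamma_0$, and that*

$$\dot F_0:=Q(F_0,F_0)-v\cdot\nabla_xF_0-E[F_0]\big|_{t=0}\cdot\nabla_vF_0$$

*satisfies (2). Then $F\in C^1(\mathcal D)$.*

### 1.2 Previous results

The field-free theory is due to Guo, Kim, Tonon and Trescases [13]. Cao, Kim and Lee [3] obtained weighted $W^{1,p}$ solutions of the Vlasov–Poisson–Boltzmann system for $p<6$, without a sign condition. The results reproved here are Cao's [1]:

- $\varepsilon=\eta=0$ gives the weighted $C^1$ theorem [1, Theorem 3];
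- $\varepsilon=\pm1$ and $\eta=\theta'>0$ give the main result [1, Theorem 4].

Cao's weight is comparable to ours. It is constant away from the wall. Near the wall it is a truncation of

$$\big[(v\cdot\nabla\xi)^2+d^2+2d\,\big(v\cdot\nabla^2\xi\,v+(E\cdot\nabla\xi)(t,\bar x)\big)\big]^{1/2},$$

where $\bar x$ is the nearest boundary point, and the factor multiplying $2d$ is comparable to $\langle v\rangle^2$.

We have made explicit three hypotheses that are implicit in [1]: condition (2) for $F_0$ in Theorem 4, and, for the $C^1$ claim, condition (2) for $\dot F_0$ and the continuity of $\nabla_xE_{\rm ext}$. Section 6 shows that none can be dropped. The separate $W^{1,p}$ results [1, Theorems 1–2] concern rougher data and are not treated here.

The proof in [1] follows [13]. It uses a velocity lemma going back to [11], a six-step non-local to local estimate, and the stochastic cycles of [12]. The account in [2] rests on the same velocity lemma and non-local to local estimate, and [5, 6, 7] adapt these tools to other problems. I know of no earlier simplification of the proof.

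### 1.3 What is new

The contribution is the proof, which uses no lemma from these papers.

| In [1] | Here |
|---|---|
| Velocity lemma and non-local to local estimate (Lemmas 7, 11) | One Taylor inequality, (10) |
| Singular integral kernel for the collision term (Lemma 10) | A one-dimensional integral (Lemma 1) |
| Boundary derivatives, in-flow theory and stochastic cycles (§2, Lemmas 12–13) | One contraction for a function of $(t,x)$ (Proposition 3) |
| Separate estimate of $\nabla_vf$, $L^{1+\delta}$ stability, extension and velocity averaging (§5, Appendix) | One $L^1$ recursion, (20) |

The main observation is that the non-local term need not give back a power of $\alpha$. Averaging $1/\alpha$ in velocity costs at most $d^{-1/4}$, and this is integrable along every flight, however close to grazing.

The argument also gives slightly more than [1]. It needs no bound on $\partial_tE_{\rm ext}$, and it proves $C^1$ regularity for the coupled system. It covers $\kappa=0$, which [1, Lemmas 10–11] exclude. As in the statement in [2], no $L^3$ hypothesis on $\nabla_vf_0$ is made.

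Several ingredients have precedents. The Morrey–Schauder control of the field, and stability in a low norm, come from [3]. Negative powers of the distance are integrated along straight chords in [8]. A contraction for the wall flux of damped transport appears in [4]. The truncation behind (20) is a Yudovich-type device.

### 1.4 Standard tools

**Neumann problem.** If $-\Delta\phi=h-\bar h$ and $\partial_n\phi=0$, then

$$\|\nabla\phi\|_\infty\lesssim\|\nabla\phi\|_{W^{1,4}}\lesssim\|h\|_{L^4},\qquad \|\nabla\phi\|_{C^{1,1/7}}\lesssim\|h\|_{W^{1,7/2}},\qquad \|\nabla\phi\|_{L^{7/5}}\lesssim\|h\|_{L^1}.\tag{3}$$

These follow from Morrey's inequality together with, respectively, the $W^{2,p}$ estimate [10, Ch. 2], the Schauder estimate [9, §6.7], and the inequality $\|\nabla\phi\|_{L^{7/5}}\lesssim\sup\{\int\nabla\phi\cdot\nabla\psi:\|\nabla\psi\|_{L^{7/2}}\le1\}$ of [15].

**Green's inequality** [14, Theorem 4.2]. Let $E\in L^\infty_tW^{1,4}_x$, $|H|\le Ce^{-c|v|^2}$ and $D_EH\in L^1$. Then $H\in C_tL^1$, $H$ has a boundary trace obeying the same bound, and

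$$\|H(t)\|_{L^1}+\int_0^t\!\!\int_{\partial\Omega\times\mathbb R^3}|H|\,n\cdot v\le\|H(0)\|_{L^1}+\int_0^t\|D_EH\|_{L^1}.\tag{4}$$

A *weak solution* is a distributional solution whose traces satisfy the initial and boundary conditions. If $H$ satisfies (2), the boundary integral in (4) is nonnegative, because $c_\mu\int\mu\,(n\cdot v)_-\,dv=1$.

For the functions we construct, (4) is just the divergence theorem. We need [14] only to admit rough competitors in (iii).

## 2. Norms and the collision operator

We work with $F$ rather than $f$. Put $a=\frac14+\theta'$ and $b=\frac14+\eta$, so that $0<b\le a<\frac12$. For $0<T\le1$ let

$$w_0(t,v)=e^{a|v|^2+(1-t/T)\langle v\rangle},\qquad w_1(t,v)=e^{b|v|^2-(t/T)\langle v\rangle},\qquad \Theta(v)=e^{\langle v\rangle-b|v|^2}.$$

Then $\langle v\rangle w_1\le w_0$ and $1/w_1\le\Theta$. We will take $\varpi=1/T$.

All functions $F,G,H,S$ in Sections 2–4 are continuous on $\mathcal D$ and locally Lipschitz in $(x,v)\in\Omega\times\mathbb R^3$. We measure solutions and sources by

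$$\|F\|_0=\|w_0F\|_\infty,\qquad \|F\|_1=\|w_1\alpha\nabla F\|_\infty,$$

$$N_0(S)=\|\langle v\rangle^{-1}w_0S\|_\infty,\qquad N_1(S)=\|\langle v\rangle^{-1}d^{1/4}w_1\alpha\nabla S\|_\infty .$$

We regard $F_0$ as a function independent of $t$. Its norms do not depend on $T$, and $\|F_0\|_0\lesssim A_0$, $\|F_0\|_1\lesssim A_0+A_1$.

An a.e. bound $|\nabla F|\le h$ with $h$ continuous bounds the local Lipschitz constant of $F$ at every point. Such bounds may therefore be composed with Lipschitz maps and integrated over parameters.

Let $e(x)$ be a unit vector equal to $\nabla\xi/|\nabla\xi|$ near $\partial\Omega$. By the arithmetic–geometric mean inequality,

$$\frac1{\alpha(x,v)}\lesssim d(x)^{-1/4}\big(1+|v\cdot e(x)|^{-1/2}\big).\tag{5}$$

In particular,

$$\int|\nabla F|\,dv\lesssim\|F\|_1\,d^{-1/4},\qquad\text{and}\qquad d^{-1/4}\in L^{7/2}(\Omega).\tag{6}$$

**Lemma 1.** *With constants independent of $T$,*

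$$N_0(Q(F,G))\lesssim\|F\|_0\|G\|_0,\qquad N_1(Q(F,G))\lesssim\|F\|_0\|G\|_1+\|F\|_1\|G\|_0 .$$

*Proof.* If $|y|^2+|y_*|^2=|v|^2+|u|^2$, then

$$w_i(t,v)\le\Theta(u)\,w_i(t,y)\,w_0(t,y_*),\qquad i=0,1.\tag{7}$$

For $i=0$ this follows from $\langle v\rangle\le\langle y\rangle+\langle y_*\rangle$. For $i=1$ it follows from $\langle y\rangle\le\langle v\rangle+\langle u\rangle$ and $w_0(t,y_*)\ge e^{b|y_*|^2}$. Since $\iint B\,\Theta(u)\,d\omega\,du\lesssim\langle v\rangle$, the first estimate follows.

The substitution $u=v+\zeta$ shows that $\nabla Q(F,G)=Q(\nabla F,G)+Q(F,\nabla G)$. Apply (7), with $y\in\{v,u,v',u'\}$ the argument of the differentiated factor. The term with $y=v$ contributes $C\langle v\rangle/\alpha(x,v)$. We claim that each of the others contributes $C\langle v\rangle d^{-1/4}$. As $\alpha$ and $d$ are bounded, this gives the second estimate. By (5), the claim reduces to

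$$\iint B\,\Theta(u)\,|y\cdot e|^{-1/2}\,d\omega\,du\lesssim\langle v\rangle,\qquad y\in\{u,u',v'\}.\tag{8}$$

This is clear for $y=u$. Otherwise write

$$y=\frac{u+v}2\pm\frac{|v-u|}2\,\sigma,\qquad \sigma=k-2(k\cdot\omega)\omega,\qquad k=\frac{v-u}{|v-u|}.$$

The measure $|k\cdot\omega|\,d\omega$ becomes $\frac12d\sigma$, and $\sigma\cdot e$ is uniformly distributed on $[-1,1]$. Hence $y\cdot e$ is uniformly distributed on an interval of length $|v-u|$, and

$$\int B\,|y\cdot e|^{-1/2}\,d\omega\lesssim|v-u|^{\kappa-1/2}.$$

Integrating against $\Theta(u)$ proves (8).

Finally, (8) shows that $u,u',v'$ are non-grazing almost everywhere for the measure $B\,d\omega\,du$. So $Q(F,G)$ is continuous on $\mathcal D$ by dominated convergence. ∎

## 3. One flight

Let $1\le M\le L$. Call a continuous field $E$ on $[0,T]\times\bar\Omega$ *admissible* if

$$|E|\le M,\qquad \operatorname{Lip}_xE\le L,\qquad E\cdot n\ge c_E\ \text{ on }\partial\Omega .$$

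**Convention.** In Sections 3 and 4, $E$ is admissible and $T$ is small in terms of $M$ and $L$. Implicit constants may depend on $M$, but not on $L$ or $T$.

Extend $E$ to $\mathbb R\times\mathbb R^3$ with comparable bounds, keeping $\nabla_xE$ continuous if it was. For $p=(t,x,v)\in\mathcal D$, let $Z(s)=(X(s),V(s))$ solve

$$\dot X=V,\qquad\dot V=E(s,X),\qquad Z(t)=(x,v).$$

The flight through $p$ starts at time

$$\tau(p)=\min\{s\in[0,t]:X([s,t])\subset\bar\Omega\}.$$

The function $\tau$ is constant along flights, and $\tau=t$ if $t=0$ or $(x,v)\in\gamma_-$.

On $[\tau,t]$ we have $|V-v|\le MT\le\frac14$, and $|\nabla Z|\lesssim1$ by Gronwall's lemma. Also $\frac d{ds}\log w_i(s,V)\le-(T^{-1}-2M)\langle V\rangle$. Hence

$$w_i(t,v)\le e^{-\langle v\rangle(t-s)/(4T)}\,w_i(s,V(s)),\qquad\tau\le s\le t.\tag{9}$$

**Lemma 2.** *Let $p\in\mathcal D$ and $\tau\le s\le t$.*

*(a) $d(X(s))\gtrsim\langle v\rangle^2\min(s-\tau,t-s)^2$.*

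*(b) $\alpha(Z(s))\approx\alpha(x,v)$.*

*(c) If $\tau>0$, then $Z(\tau)\in\gamma_-$ and $v\cdot\nabla\xi(x)\le CT\langle v\rangle^2$.*

*(d) If $Z(\tau)\notin\gamma_-$, then $\tau\equiv0$ near $p$. Otherwise $\tau=\max(0,\tilde\tau)$ near $p$, where $\tilde\tau$ is Lipschitz, and is $C^1$ if $\nabla_xE$ is continuous. In both cases $|\nabla\tau|\lesssim1/\alpha$.*

*Proof.* Put $m=\langle v\rangle^2$ and $r(s)=d(X(s))\ge0$, so that

$$\ddot r=-V\cdot\nabla^2\xi\,V-E\cdot\nabla\xi .$$

Comparison with the nearest boundary point gives $E\cdot\nabla\xi\ge c'-CLd$ with $c'>0$. Thus, for some $c>0$,

$$|\ddot r|\lesssim m,\qquad \ddot r\le-2cm+CLr .$$

Fix $s,s'\in[\tau,t]$. Let $\bar r$ be the maximum of $r(\sigma)+cm(\sigma-s)^2$ over $\sigma$ between $s$ and $s'$. Taylor's formula at $s$ gives

$$\bar r\le r(s)+\big(\dot r(s)(s'-s)\big)_++CLT^2\bar r .$$

For small $T$ the last term is absorbed, and we obtain

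$$r(s')+m(s'-s)^2\lesssim r(s)+\big(\dot r(s)(s'-s)\big)_+ .\tag{10}$$

(a) In (10), choose $s'\in\{\tau,t\}$ with $\dot r(s)(s'-s)\le0$.

(b) Let $A=|\dot r|+\sqrt{mr}$ and $h=m|s'-s|$. Multiplying (10) by $m$ gives

$$mr(s')+h^2\lesssim A(s)^2+A(s)h .$$

Therefore $h+\sqrt{mr(s')}\lesssim A(s)$. Since $|\dot r(s')|\le|\dot r(s)|+Ch$, we get $A(s')\lesssim A(s)$. The roles of $s$ and $s'$ are symmetric, and $\alpha(Z)\approx\min(1,A)$.

(c) Minimality of $\tau$ gives $r(\tau)=0$ and $\dot r(\tau)\ge0$, and (b) excludes $\dot r(\tau)=0$. Moreover $v\cdot\nabla\xi(x)=-\dot r(t)\le-\dot r(\tau)+CmT\le CmT$.

(d) By (a), the flight can meet $\partial\Omega$ only at its endpoints. By (b), it does so transversally. A nearby flight can therefore enter through the wall only if $Z(\tau)\in\gamma_-$, and only at a time near $\tau$. In that case the implicit function theorem, applied to $\xi(X(\tilde\tau))=0$, gives the entrance time $\tilde\tau$. Where $\tau>0$, (b) gives

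$$|\nabla\tau|\lesssim|V(\tau)\cdot\nabla\xi(X(\tau))|^{-1}\lesssim1/\alpha(x,v).\qquad∎$$

Substitute $\lambda=\langle v\rangle(t-s)$ and put $\ell=\langle v\rangle(t-\tau)$. Then (a) gives

$$\int_\tau^t\frac{\langle v\rangle\,e^{-\langle v\rangle(t-s)/(4T)}}{d(X(s))^{1/4}}\,ds\lesssim\int_0^\ell\frac{e^{-\lambda/(4T)}\,d\lambda}{\min(\lambda,\ell-\lambda)^{1/2}}\le2\int_0^\infty\frac{e^{-\lambda/(4T)}}{\sqrt\lambda}\,d\lambda=4\sqrt{\pi T}.\tag{11}$$

This takes the place of the non-local to local estimate.

## 4. The linear problem

To include the time derivative, write

$$\|H\|_*=\|H\|_0+\|H\|_1+\|\langle v\rangle^{-1}w_1\alpha\,\partial_tH\|_\infty .$$

Suppose that $\|H\|_1<\infty$ and that $H$ has derivative $S$ along flights. Then $H$ is locally Lipschitz in all variables and $D_EH=S$ a.e. Solving this equation for $\partial_tH$ gives

$$\|H\|_*\lesssim\|H\|_0+\|H\|_1+N_0(S).\tag{12}$$

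**Proposition 3.** *Let $F_0$ satisfy (2), and let the norms on the right below be finite. There is a solution $G$ of $D_EG=S$, $G(0)=F_0$ and (2), depending linearly on $(F_0,S)$, such that*

$$\|G\|_0\le C_0\big(\|F_0\|_0+TN_0(S)\big),\tag{13}$$

$$\|G\|_*\le C_M\big(\|F_0\|_0+\|F_0\|_1+N_0(S)+\sqrt T\,N_1(S)\big).\tag{14}$$

*Here $C_0$ is independent of $M,L,T$, and $C_M$ is independent of $L,T$.*

*Suppose also that $\nabla_xE$ is continuous, that $\nabla F_0$ is continuous off $\gamma_0$, that $\nabla S$ is continuous on $[0,T]\times\Omega\times\mathbb R^3$, and that $\dot F_0:=S(0)-v\cdot\nabla_xF_0-E(0)\cdot\nabla_vF_0$ satisfies (2). Then $G\in C^1(\mathcal D)$.*

*Proof.* **Step 1: the flux.** Choose $\chi\in C^1(\bar\Omega)$ equal to $c_\mu/|\nabla\xi|$ on $\partial\Omega$ and supported where $\nabla\xi\ne0$. On all of $[0,T]\times\bar\Omega$ define

$$\mathcal JH(t,x)=\chi(x)\int H(t,x,u)\,(u\cdot\nabla\xi(x))_+\,du .$$

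Condition (2) reads $H=\mu\mathcal JH$ on $\gamma_-$.

Let $\|J\|_{\rm Lip}=\|J\|_\infty+\|\nabla_{t,x}J\|_\infty$. Since $|u\cdot\nabla\xi|\lesssim\langle u\rangle\alpha(x,u)$, the flux factor cancels the singularity of the derivatives of $H$. The $(t,x)$-derivatives of the integrand are thus at most $C\|H\|_*\langle u\rangle^2\Theta(u)$, and

$$\|\mathcal JH\|_\infty\lesssim\|H\|_0,\qquad\|\mathcal JH\|_{\rm Lip}\lesssim\|H\|_* .\tag{15}$$

**Step 2: a formula for $G$.** For a function $g$ on $\mathcal D$, let $g^\flat(p)=g(\tau,Z(\tau))$ be its value at the start of the flight. For Lipschitz $j(t,x)$ with $j(0,\cdot)=0$, put

$$G_j=(F_0+\mu j)^\flat+I,\qquad I(p)=\int_\tau^tS(s,Z(s))\,ds .$$

By Lemma 2(d), $G_j$ is continuous on $\mathcal D$. It has derivative $S$ along flights, equals $F_0$ at $t=0$, and equals $\mu(\mathcal JF_0+j)$ on $\gamma_-$. So it suffices to solve

$$j=\mathcal J(G_j-F_0)=\mathcal J(F_0^\flat+I-F_0)+\mathcal Kj,\qquad\mathcal Kj:=\mathcal J\big[(\mu j)^\flat\big].\tag{16}$$

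**Step 3: estimates of the terms.** By (9), $\|g^\flat\|_0\le\|g\|_0$ for every $g$, and $\|I\|_0\le8TN_0(S)$.

By Lemma 2(d), the map $(x,v)\mapsto(\tau,Z(\tau))$ has gradient $O(\langle v\rangle/\alpha)$. As $b\le a<\frac12$, every Lipschitz $J(t,x)$ satisfies

$$\|(\mu J)^\flat\|_0\lesssim\|J\|_\infty,\qquad\|(\mu J)^\flat\|_1\lesssim\|J\|_{\rm Lip}.\tag{17}$$

Next consider $F_0^\flat$, which is locally Lipschitz. The set

$$\Sigma=\{p:\tau=0,\ Z(0)\in\gamma_-\}$$

is null for each $t$, because the flow is bi-Lipschitz. Near any other point, either $F_0^\flat=F_0(Z(0))$ or $F_0^\flat=(\mu\mathcal JF_0)^\flat$. Use (9) and Lemma 2(b) in the first case, and (15) and (17) in the second. This gives

$$\|F_0^\flat\|_1\lesssim\|F_0\|_0+\|F_0\|_1 .$$

Finally, for $x\in\Omega$ and $t>0$,

$$|\nabla I|\lesssim|S^\flat|\,|\nabla\tau|+\int_\tau^t|\nabla S|(s,Z(s))\,ds .$$

Multiply by $w_1\alpha$. The first term is $O(N_0(S))$, by (9), Lemma 2(d) and $\langle v\rangle w_1\le w_0$. The second is $O(\sqrt T\,N_1(S))$, by (9), Lemma 2(b) and (11). Thus

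$$\|I\|_1\lesssim N_0(S)+\sqrt T\,N_1(S).$$

To justify the differentiation, first integrate over $[\tau+\delta,t]$, where $X(s)\in\Omega$. The same bounds hold uniformly in $\delta$ and pass to the limit $\delta\to0$.

By (12), these estimates also bound the norms $\|\cdot\|_*$ of $(\mu J)^\flat$, $F_0^\flat$ and $I$.

**Step 4: contraction.** Since $j(0,\cdot)=0$, Lemma 2(c) shows that $(\mu j)^\flat(t,x,u)$ vanishes on the open set $\{u\cdot\nabla\xi>CT\langle u\rangle^2\}$. When Step 1 is applied to $(\mu j)^\flat$, only velocities with $0\le u\cdot\nabla\xi\le CT\langle u\rangle^2$ therefore contribute. For $x\in\operatorname{supp}\chi$, the integral of $\langle u\rangle^2\Theta$ over these velocities is at most

$$\int\Big(\frac{CT\langle u\rangle^2}{|u\cdot\nabla\xi(x)|}\Big)^{1/2}\langle u\rangle^2\Theta(u)\,du\lesssim\sqrt T .$$

So for small $T$, the operator $\mathcal K$ has norm at most $\frac12$ for both $\|\cdot\|_\infty$ and $\|\cdot\|_{\rm Lip}$.

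Hence (16) has a unique solution $j$. In either norm it is bounded by twice the norm of $\mathcal J(F_0^\flat+I-F_0)$. Now (15) and Step 3 give (13) and (14). The first inequalities in (15) and (17) do not involve $M$, so neither does $C_0$.

**Step 5: continuity of the derivatives.** Under the additional hypotheses, consider

$$\mathcal A=\{j\in C^1([0,T]\times\bar\Omega):\ j(0)=0,\ \partial_tj(0)=\mathcal J\dot F_0\}.$$

This set is closed in the Lipschitz norm. It contains $t\,(\psi_t*h)(x)$, where $h$ is a continuous extension of $\mathcal J\dot F_0$ and $\psi_t$ is a mollifier at scale $t$.

Let $j\in\mathcal A$ and $g=F_0+\mu j$. Off $\Sigma$, the chain rule gives

$$\nabla G_j=(D_Eg-S)^\flat\,\nabla\tau+(\nabla g)^\flat\,(\nabla Z)(\tau)+\int_\tau^t\nabla S(s,Z(s))\,\nabla Z(s)\,ds .$$

The second term is continuous on $\mathcal D$. So is the third, by dominated convergence. Indeed, after the substitution $s=\tau+\lambda(t-\tau)$, Lemma 2(a) bounds its integrand locally by $C\sqrt{t-\tau}\,\min(\lambda,1-\lambda)^{-1/2}$.

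In the first term, $\nabla\tau$ is locally bounded and is continuous off $\Sigma$. Its coefficient is continuous, and on $\Sigma$ it equals $(\mu\mathcal J\dot F_0-\dot F_0)(Z(0))=0$.

Thus $\nabla G_j$ is continuous on $\mathcal D$. By the equation, so is $\partial_tG_j$, and $\partial_tG_j(0)=\dot F_0$. Dominated convergence in Step 1 now gives $\mathcal J(G_j-F_0)\in\mathcal A$. The contraction (16) therefore preserves $\mathcal A$, and its fixed point lies in $\mathcal A$. ∎

## 5. Proof of the theorem

Let $F^0=F_0$. Let $F^{k+1}$ be given by Proposition 3 with field $E[F^k]$ and source $Q(F^k,F^k)$.

**Uniform bounds.** If $\|F\|_0$ and $\|F\|_1$ are finite, then $\varrho_F$ is continuous. By (3) and (6), $E[F]$ is continuous and

$$\|\nabla_x\phi_F\|_\infty\lesssim\|F\|_0,\qquad\sup_t\|\nabla_x\phi_F(t)\|_{C^{1,1/7}}\lesssim\|F\|_0+\|F\|_1 .\tag{18}$$

The sign condition holds for $E[F]$ because $\partial_n\phi_F=0$.

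Suppose that $\|F^k\|_i\le R_i$ for $i=0,1$ and that $E[F^k]$ is admissible. Lemma 1 and Proposition 3 give, after enlarging $C_0,C_M\ge1$,

$$\begin{aligned}\|F^{k+1}\|_0&\le C_0\big(\|F_0\|_0+TR_0^2\big),\\ \|F^{k+1}\|_*&\le C_M\big(\|F_0\|_0+\|F_0\|_1+R_0^2+\sqrt T\,R_0R_1\big).\end{aligned}\tag{19}$$

Choose the constants in the following order.

1. Put $R_0=2C_0\|F_0\|_0$.
2. By (18), choose $M$ so that $|E[F]|\le M$ whenever $\|F\|_0\le R_0$.
3. Put $R_1=2C_M(\|F_0\|_0+\|F_0\|_1+R_0^2)$.
4. By (18), choose $L\ge M$ so that $\operatorname{Lip}_xE[F]\le L$ whenever $\|F\|_i\le R_i$ for $i=0,1$.
5. Choose $T$ small enough for Sections 3–4, and so that $(C_0+C_M)\sqrt T\,R_0\le\frac14$.

By induction, $\|F^k\|_0\le R_0$ and $\|F^k\|_*\le R_1$ for all $k$. If $\varepsilon=0$, then $M$ and $L$ do not depend on the data, so $T$ depends on the data only through $R_0$.

**Convergence.** The difference $H=F^{k+2}-F^{k+1}$ vanishes at $t=0$, satisfies (2), and solves

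$$D_{E[F^{k+1}]}H=Q(F^{k+1},F^{k+1})-Q(F^k,F^k)-\big(E[F^{k+1}]-E[F^k]\big)\cdot\nabla_vF^{k+1}.$$

Put $y_k(t)=\|(F^{k+1}-F^k)(t)\|_{L^1_{x,v}}$. Constants may now depend on $R_0$ and $R_1$.

By Hölder's inequality with exponents $7/5$ and $7/2$, together with (3) and (6), the field term has $L^1$ norm at most $Cy_k$. The measure-preserving change of variables $(u,v)\mapsto(u',v')$ gives

$$\|Q(F,G)\|_{L^1_v}\lesssim\|\langle v\rangle F\|_{L^1_v}\|\langle v\rangle G\|_{L^1_v}.$$

So the difference of the collision terms has $L^1$ norm at most $C\|\langle v\rangle(F^{k+1}-F^k)\|_{L^1}$. Split this integral at $|v|=\lambda$, and use the Gaussian bound for $|v|>\lambda$. Then (4) gives

$$y_{k+1}(t)\le C\lambda\int_0^t\big(y_k(s)+e^{-c\lambda^2}\big)\,ds\qquad\text{for every }\lambda\ge1.\tag{20}$$

Iterating with $\lambda$ fixed,

$$\sup_ty_k\le\frac{(C\lambda)^k}{k!}\sup_ty_0+e^{C\lambda-c\lambda^2}.$$

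With $\lambda=\sqrt k$ the right side is summable. Hence $F^k$ converges in $C_tL^1$ to some $F$.

The bound on $\|F^k\|_*$ makes the sequence locally equi-Lipschitz on $\mathcal D$, so it also converges locally uniformly there. By dominated convergence and (3), the collision terms, fields and fluxes converge. Thus $F$ solves (1)–(2), with $\|F\|_0\le R_0$ and $\|F\|_*\le R_1$.

**Proof of (i) and (ii).** We have $|\nabla f|\le\mu^{-1/2}(|\nabla F|+|v||F|)$ and $\langle v\rangle w_1\le w_0$. The bounds on $F$ therefore give (i) with $\varpi=1/T$. By (i) and (5),

$$e^{-\varpi\langle v\rangle t}|\nabla f|\lesssim d^{-1/4}\,e^{-\eta|v|^2}\big(1+|v\cdot e|^{-1/2}\big).$$

The right side lies in $L^3_xL^{1+\delta}_v$ when $\eta>0$ and $\delta<1$. This proves (ii).

**Proof of (iii).** Let $\tilde F$ be another weak solution with a Gaussian bound. By (3), $E[\tilde F]\in L^\infty_tW^{1,4}_x$, so (4) applies to

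$$D_{E[\tilde F]}(\tilde F-F)=Q(\tilde F,\tilde F)-Q(F,F)-\big(E[\tilde F]-E[F]\big)\cdot\nabla_vF .$$

Only $F$ is differentiated on the right. Hence (20) holds for the constant sequence $y_k=\|\tilde F-F\|_{L^1}$. Since (20) forces $y_k\to0$, we get $\tilde F=F$.

**Proof of (iv).** Freeze the admissible field $E=E[F]$. The function $\nabla_x\phi_F$ is continuous in $(t,x)$ and bounded in $C_x^{1,1/7}$. By interpolation, $\nabla_xE$ is continuous.

Repeat the iteration with this fixed field, starting from $G^0=F_0$. The iterates $G^k$ obey the same bounds $R_0,R_1$. Each source $Q(G^k,G^k)$ equals $Q(F_0,F_0)$ at $t=0$. If $G^k\in C^1(\mathcal D)$, the gradient of this source is continuous for $x\in\Omega$, by dominated convergence. Proposition 3 and induction give $G^k\in C^1(\mathcal D)$ for all $k$.

The differences $\Delta^k=G^{k+1}-G^k$ have zero initial data. By linearity and Lemma 1, with the same constants as in (19),

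$$\|\Delta^{k+1}\|_0\le2C_0TR_0\|\Delta^k\|_0\le\tfrac12\|\Delta^k\|_0,$$

$$\|\Delta^{k+1}\|_*\le C\|\Delta^k\|_0+2C_M\sqrt T\,R_0\|\Delta^k\|_1\le C\|\Delta^k\|_0+\tfrac12\|\Delta^k\|_* .$$

Thus $\sum_k\|\Delta^k\|_*<\infty$, and $G^k$ converges, with its first derivatives, locally uniformly on $\mathcal D$. The limit is a $C^1$ solution of the Boltzmann equation in the given field $E$. By (iii) for that field, it equals $F$. ∎

## 6. Two remarks

**The explicit hypotheses cannot be dropped.** Estimate (i) and the equation make $F$ continuous on $\mathcal D$, so $F_0$ must satisfy (2). If also $F\in C^1(\mathcal D)$, differentiating (2) at $t=0$ shows that $\dot F_0$ satisfies (2).

A merely Lipschitz field does not suffice for (iv). Take $\varepsilon=0$, $0\in\Omega$, and $E=|x_1|e_1$ near $0$. The characteristic issued from $(he_1,0)$ is $h(\cosh s\,e_1,\sinh s\,e_1)$ for small $h>0$, and $h(\cos s\,e_1,-\sin s\,e_1)$ for small $h<0$. Suppose $F\in C^1(\mathcal D)$. Integrate (1) along these curves and compare the two one-sided $h$-derivatives at $h=0$. This gives $2t\,\partial_{v_1}F(t,0,0)=O(t^2)$, hence $\partial_{v_1}F_0(0,0)=0$. That fails for general $F_0\in C_c^\infty(\Omega\times\mathbb R^3)$.

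**Positivity.** If $F_0\ge0$, then $F\ge0$. Indeed, $F_-=\max(-F,0)$ satisfies $F_-\le\mu\mathcal JF_-$ on $\gamma_-$ and

$$D_EF_-\le Q_{\rm gain}(F_-,|F|)+Q_{\rm gain}(|F|,F_-)+Q_{\rm loss}(|F|,F_-).$$

By the divergence theorem, the constant sequence $y_k=\|F_-\|_{L^1}$ satisfies (20), so it vanishes.
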